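\documentclass[11pt,reqno]{amsart}

\usepackage[american]{babel}
\usepackage{amsmath,dsfont,mathtools,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\car}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
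\allowdisplaybreaks

\title[Almost sure contraction of the averaging process]{Almost sure contraction of the averaging process\\ and cutoff for its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60B20, 37H15, 60J27.}
\keywords{Averaging process; randomized gossip; Lyapunov exponent; spectral gap; cutoff}

\begin{document}
\maketitle

\begin{abstract}
The averaging process on a finite graph converges to the flat configuration at a deterministic almost sure exponential rate $\gamma$. Moment estimates bound $\gamma$ from below, but not from above. We prove that $\gamma$ is asymptotic to the spectral gap of the random walk on all bounded-degree graphs with $n$ vertices and relaxation time $\trel\ge(\log n)^4$, unless a finite sequence of updates produces exact consensus. This exception, in which $\gamma=\infty$, can occur only if $n$ is a power of two. Our estimates hold at all times and require neither symmetry nor heat kernel bounds. As an application, on the same graphs we prove cutoff at time $\frac12\trel\log k$ for the binomial splitting process with $k$ particles whenever $\log k\gg\log n$, with no upper restriction on $k$. On tori whose side is not a power of two, cutoff holds for every $k\to\infty$.
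\end{abstract}

\section{Introduction}
Spread a unit of mass over the vertices of a finite connected graph, and give each edge its own Poisson clock. The \emph{averaging process} evolves according to the following rule:
\begin{enumerate}[(i)]
\item wait for the next clock to ring;
\item replace the masses at the two endpoints of that edge by their arithmetic mean.
\end{enumerate}
Almost surely, the mass becomes flat exponentially fast. This article is about the rate at which this happens.

In distributed computing the model is known as randomized gossip \cite{BGPS06}, and the rate measures the cost of each further digit of accuracy. In probability, the lecture of Aldous and Lanoue \cite{AL12} led to a series of works on mixing times. These cover complete graphs \cite{CDSZ22}, finite-dimensional geometries \cite{QS23}, hypercubes and complete bipartite graphs \cite{CQS23}, and random regular graphs \cite{CQS26,YZ26}; see also \cite{MSW24}. On the discrete torus, Sau \cite{Sau23} proved that the process stays concentrated around the heat flow for a polynomially long time. He deduced cutoff for the dual particle system with up to exponentially many particles.

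We show that, on a large class of graphs, the process contracts at asymptotically the same rate as the heat flow, and does so forever. We first describe the problem and our results informally. Precise statements are in Sections \ref{sec:results} and \ref{sec:bin}.

\subsection{Setting and model definition}
Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, and let $\pi\equiv1/n$. The averaging process is the Markov process on probability mass functions on $V$ with generator
\[
\mathcal Lf(\eta)\eqdef\sum_{xy\in E}\big(f(\eta^{xy})-f(\eta)\big),
\]
where $\eta^{xy}$ equals $\frac12(\eta(x)+\eta(y))$ at $x$ and $y$, and equals $\eta$ elsewhere. We write $\eta^\xi_t$ for the process started from $\xi$, and $\eta_t^x$ when $\xi$ is the Dirac mass at $x$. The symbols $\P$ and $\E$ refer to the clocks. Throughout, $\|\cdot\|$ is the Euclidean norm for the counting measure. For matrices it is the Frobenius norm.

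The associated random walk crosses each edge at rate $1/2$. We denote its generator by $-H$, its semigroup by $P_t=e^{-tH}$, its spectral gap by $\lambda$, and its relaxation time by $\trel=1/\lambda$.

\subsection{Moments and trajectories}
The mean of the process is the heat flow: $\E[\eta^\xi_t]=\xi P_t$. Together with \cite[Proposition 2]{AL12}, this gives
\begin{equation}\label{eq:AL}
\|\xi P_t-\pi\|^2\le\E\big[\|\eta^\xi_t-\pi\|^2\big]\le e^{-\lambda t}\|\xi-\pi\|^2 .
\end{equation}
The upper bound controls typical trajectories, by Markov's inequality. The lower bound does not, since at large times the expectation may be carried by exponentially rare events. Likewise, the lower bound of \cite{BGPS06} guarantees an error of size $\delta$ only with probability $\delta$.

A lower bound for typical trajectories does follow from concentration around the mean. On the torus $\T^d_N$, \cite[Theorem 2.4]{Sau23} provides this up to times of order $N^{d+2}\log N$. Beyond that, its bound on the fluctuations exceeds the signal.

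\subsection{The averaging process as a product of random projections}
For an edge $e=xy$, with an arbitrary orientation, define the column vector $v_e\eqdef(\car_x-\car_y)/\sqrt2$ and the projection $Q_e\eqdef v_ev_e\tp$. Then $H=\sum_eQ_e$. If $e_1,\dots,e_j$ are the edges ringing in $(s,t]$, in chronological order, we set
\[
M_{s,t}\eqdef(I-Q_{e_1})\cdots(I-Q_{e_j}),\qquad M_t\eqdef M_{0,t}.
\]
Viewing mass functions as row vectors, we have $\eta^\xi_t=\xi M_t$. Let $\Pi$ be the matrix with all entries $1/n$. By the subadditive ergodic theorem \cite{Kin73} and monotonicity in $t$, the limit
\begin{equation}\label{eq:gamma}
\gamma\eqdef-\lim_{t\to\infty}\frac1t\log\|M_t-\Pi\|=-\lim_{t\to\infty}\frac1t\,\E\log\|M_t-\Pi\|
\end{equation}
exists almost surely. By \eqref{eq:AL}, $\gamma\in[\lambda/2,\infty]$.

This Lyapunov exponent is a standard measure of the speed of gossip; see \cite{FZ08,PT13}, and \cite{GG19,Ger21} for ratio consensus. Fagnani and Zampieri \cite{FZ08} contrast it with the mean-square rate, and use concentration to argue for the latter in large networks. To our knowledge, no upper bound on $\gamma$ of order $\lambda$ was available, even for tori.

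The difficulty is that the factors are singular. We say that $G$ \emph{admits finite consensus} if some finite product of the matrices $I-Q_e$ equals $\Pi$. Hypercubes do. In that case the product eventually occurs, and $\gamma=\infty$. Since all products have dyadic entries, finite consensus forces $n$ to be a power of two \cite{SLJJ16}. When exact cancellation is impossible, one must still exclude rare cancellations that are nearly exact. For general integer matrices the Lyapunov exponent cannot even be approximated by an algorithm \cite{TB97}, so the structure of the model has to be used.

\subsection{Summary of main results}
We consider graphs of bounded degree with $\trel\ge(\log n)^4$. This leaves out only graphs within a polylogarithmic factor of being expanders. The class contains boxes and tori of fixed dimension, their connected subgraphs of polynomial diameter, and all large bounded-degree trees and planar graphs.

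\subsubsection{The contraction rate}
On these graphs, either there is finite consensus or
\[
\gamma=(1+o(1))\,\lambda .
\]
In the second case we prove that $\log\|M_t-\Pi\|=-(1+o(1))\lambda t+O(\log n)$ in $L^1(\P)$, uniformly over all $t\ge0$ (Theorem \ref{th:main}). Thus, for $\log(1/\delta)\gg\log n$, the time needed to reach accuracy $\delta$ is concentrated at $\trel\log(1/\delta)$.

The proof has three parts. We first show that the gradients of any configuration, wherever they are located, feed the slow modes with probability at least $9/10$ within time $\trel^{1.9}$. We do this by exposing short sequences of updates, called \emph{dials}, which insert a rank-one matrix with a random coefficient. At most one value of the coefficient can cause a cancellation. Next, a smooth configuration remains smooth for long enough to allow many such attempts, which gives the correct rate up to times $\exp(\trel^c)$. Finally, rarer dials with more values show that norms almost multiply under concatenation (Theorem \ref{th:mult}). Since the entries are dyadic, the exceptional events have a bounded cost, and the estimate extends to all times.

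The use of dials is related to the Schwartz--Zippel lemma and to the free sites of Bourgain and Kenig \cite{BK05}. The passage from one timescale to the next follows the scheme of Goldstein and Schlag \cite{GS01}. Regeneration of low modes by noise also appears in the work of Hairer and Rosati on linear SPDEs \cite{HR23}. P\'eneau \cite{Pen24} treats products of singular matrices by pivoting, for a fixed strongly irreducible and proximal law. Here we need bounds that are uniform over graphs, with no separation between the top exponents.

\subsubsection{Cutoff with arbitrarily many particles}
The binomial splitting process is the $k$-particle dual of the averaging process. Cutoff at time $\frac12\trel\log k$ was proved in \cite{QS23} on finite-dimensional geometries for $k=O(n^2)$, and in \cite{Sau23} on tori for $\log k=o(n\log n)$. We prove it on every graph in our class without finite consensus, for all $k$ with $\log k\gg\log n$. If the averaging process mixes in $L^2$ in time $O(\trel)$, we prove it for all $k\to\infty$ (Theorem \ref{th:bin}). The absence of finite consensus is also necessary for such a statement.

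\section{Main results}\label{sec:results}
Fix $\Delta\ge2$. The letters $C,c,C_0,c_0,\dots$ denote positive constants depending only on $\Delta$, and $C,c$ may change from line to line. Our standing assumption is
\begin{equation}\label{eq:H}
G\text{ has maximum degree at most }\Delta,\qquad\trel\ge(\log n)^4,\qquad n\ge n_0,
\end{equation}
where $n_0=n_0(\Delta)$ is large enough. We put $\eps\eqdef\lambda^{1/100}$.

\subsection{Contraction rate}
\begin{theorem}[Contraction at all times]\label{th:main}
Assume \eqref{eq:H}.
\begin{enumerate}[(a)]
\item With probability at least $1-e^{-c/\eps}$,
\[
\|M_t-\Pi\|\ge c\,e^{-(1+C\eps)\lambda t}\qquad\text{for all }t\le e^{c/\eps}.
\]
\item If $G$ does not admit finite consensus, in particular if $n$ is not a power of two, then for all $t\ge0$
\[
\E\,\big|\log\|M_t-\Pi\|+\lambda t\big|\le C\,(\eps\lambda t+\log n).
\]
\end{enumerate}
\end{theorem}

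\begin{corollary}[Almost sure rate]\label{cor:rate}
Assume \eqref{eq:H}. If $G$ admits finite consensus, then $\gamma=\infty$. Otherwise,
\[
|\gamma/\lambda-1|\le C\lambda^{1/100}.
\]
If $n$ is not a power of two, then moreover $-\frac1t\log\|\eta^x_t-\pi\|\to\gamma$ almost surely, for every $x\in V$.
\end{corollary}

The relation between $\gamma$ and $\lambda$ is only asymptotic: the path with three vertices has $\gamma=\log2$ and $\lambda=1/2$. We have not optimized the exponents $4$ and $1/100$, and we do not know whether $\lambda\to0$ alone suffices. Without finite consensus one always has $\gamma\le C$ (Section \ref{sec:dyadic}). Hence $\lambda/2\le\gamma\le C\lambda(\log n)^4$ on \emph{every} bounded-degree graph without finite consensus.

\subsection{Almost multiplicativity}
Let $\cA$ be the set of real matrices with $n$ columns whose rows all sum to zero. Row vectors are included, and $\cA$ is stable under right multiplication by $M_{s,t}$. The following estimate is what extends part (a) of Theorem \ref{th:main} to all times. It makes no assumption about finite consensus.

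\begin{theorem}[Almost multiplicativity]\label{th:mult}
Assume \eqref{eq:H}. For all $\ell\ge\trel^5$ and all $A,B$ with $A,B\tp\in\cA$,
\[
\P\big(\|AM_\ell B\|\ge e^{-\ell}\,\|AM_\ell\|\,\|M_\ell B\|\big)\ge1-C\ell^{-c}.
\]
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:prel} collects moment bounds and algebraic facts. Section \ref{sec:regen} proves the regeneration estimate on which both theorems rest. Theorem \ref{th:mult} is proved in Section \ref{sec:mult}. Theorem \ref{th:main} and Corollary \ref{cor:rate} are proved in Section \ref{sec:main}. Section \ref{sec:bin} treats the binomial splitting process.

\section{Preliminaries}\label{sec:prel}
From now on $T\eqdef\trel$, and $(\cF_t)$ is the filtration of the clocks. Under \eqref{eq:H}, $T$ is as large as we wish, and $\log n\le T^{1/4}$. We also use the standard bounds
\begin{equation}\label{eq:diam}
T\le2n^2,\qquad\diam(G)\le2\big\lceil\sqrt{\Delta T}\log_2n\big\rceil .
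\end{equation}
The first follows from the Cauchy--Schwarz inequality along a path. The second is \cite[Theorem 2.7]{AM85}.

\subsection{Second moments}
For $A\in\cA$,
\begin{equation}\label{eq:energy}
\|A(I-Q_e)\|^2=\|A\|^2-\|Av_e\|^2,\qquad\sum_e\|Av_e\|^2=\tr(AHA\tp)\ge\lambda\|A\|^2 .
\end{equation}
So $\|AM_t\|$ is non-increasing, and $\sum_e\E\|AM_tv_e\|^2=-\frac{\dd}{\dd t}\E\|AM_t\|^2$. By time reversal, $M_t\tp$ has the same law as $M_t$.

For a vector $w$, the function $g_w(s)\eqdef\scal{w,P_sw}=\|P_{s/2}w\|^2$ is non-increasing and log-convex. Let $g\eqdef\max_eg_{v_e}$. Since $Q_e\le H$, the number $g_{v_e}(s)$ is at most the top eigenvalue of $HP_s$. Also $\sum_eg_{v_e}(s)=\tr(HP_s)$. Therefore
\begin{equation}\label{eq:g}
g(s)\le1\wedge s^{-1}\quad(s>0),\qquad\lambda e^{-\lambda s}/|E|\le g(s)\le\lambda e^{-\lambda s}\quad(s\ge T).
\end{equation}
An integration by parts gives, for $\beta,r\ge0$,
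\begin{equation}\label{eq:ibp}
\int_0^{r/2}e^{2\beta s}\scal{w,HP_{2s}w}\,\dd s\le\frac{\|w\|^2}2+\frac\beta2\int_0^re^{\beta s}g_w(s)\,\dd s .
\end{equation}

For any matrix $B$ with $n$ rows, $(AM_sP_{t-s}B)_{s\le t}$ is a martingale. It jumps by $-(AM_{s-}v_e)(v_e\tp P_{t-s}B)$ when $e$ rings. Hence
\begin{equation}\label{eq:second}
\E\|AM_tB\|^2=\|AP_tB\|^2+\int_0^t\sum_e\E\|AM_sv_e\|^2\,\|v_e\tp P_{t-s}B\|^2\,\dd s .
\end{equation}
Formulas of this kind appear in \cite{QS23,CQS23}. The next lemma uses one as a renewal equation, as \cite{Sau23} does on the torus.

\begin{lemma}\label{lem:ms}
Assume \eqref{eq:H}. For $\delta\in[8\lambda,1)$, $A\in\cA$ and $t\ge0$,
\begin{gather*}
\int_0^\infty e^{2(1-\delta)\lambda s}\sum_e\E\|AM_sv_e\|^2\,\dd s\le\frac2\delta\|A\|^2,\\
\E\|AM_t\|^2\le\frac2\delta\,e^{-2(1-\delta)\lambda t}\|A\|^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $f(t)\eqdef\sum_e\E\|AM_tv_e\|^2$ and $\beta\eqdef(1-\delta)\lambda$. Summing \eqref{eq:second} over $B=v_{e'}$, $e'\in E$, gives
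\[
f(t)=\tr(AHP_{2t}A\tp)+\int_0^t\sum_e\E\|AM_sv_e\|^2\,\scal{v_e,HP_{2(t-s)}v_e}\,\dd s .
\]
By the spectral theorem, $\int_0^\infty e^{2\beta t}\tr(AHP_{2t}A\tp)\,\dd t\le\|A\|^2/(2\delta)$. By \eqref{eq:g} and \eqref{eq:ibp},
\[
\int_0^\infty e^{2\beta s}\scal{v_e,HP_{2s}v_e}\,\dd s\le\frac12+C\lambda\log T+\frac\lambda{2\delta}\le\frac23 .
\]
Thus $F_r\eqdef\int_0^re^{2\beta t}f(t)\,\dd t$ satisfies $F_r\le\|A\|^2/(2\delta)+\frac23F_r$ for every $r$. This proves the first bound. The second follows because $\E\|AM_t\|^2=\int_t^\infty f$.
\end{proof}

\subsection{Higher moments}
We use Burkholder's inequality \cite{Bur88}: a Hilbert space valued martingale $Y$ with quadratic variation $[Y]$ satisfies $\|Y_t-Y_0\|_{L^q}\le(q-1)\|[Y]_t^{1/2}\|_{L^q}$ for $q\ge2$.

\begin{lemma}\label{lem:Lq}
For every row vector $a\in\cA$, all $t,r>0$ and every integer $q\ge2$,
\begin{align}
\E\big[\|a(M_t-P_t)P_r\|^q\big]^{1/q}&\le q\,r^{-1/2}\|a\|,\label{eq:Lq1}\\
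\E\big[(\|aM_t\|-\|aP_{t/2}\|)_+^q\big]^{1/q}&\le3q\,t^{-1/4}\|a\|.\label{eq:Lq2}
\end{align}
\end{lemma}
\begin{proof}
Take $\|a\|=1$. By \eqref{eq:energy}, the sum of $(aM_{s-}v_e)^2$ over all rings $(s,e)$ is at most $1$. So the martingale $(aM_sP_{t+r-s})_{s\le t}$ has quadratic variation at most $g(2r)\le1/r$. This proves \eqref{eq:Lq1}.

Let $\Gamma\eqdef\int_0^\infty\sum_e(aM_sv_e)^2\,\dd s$. Given $\cF_s$, the part of this integral after time $s$ has expectation at most $1$. Writing $\Gamma^q$ as an ordered $q$-fold integral, we get $\E[\Gamma^q]\le q!$. Every row vector $w$ satisfies $\|w\|^2\le\|wP_r\|^2+2r\,wHw\tp$. Apply this to $w=aM_s$ with $r=\sqrt t$, and average over $s\in[t/2,t]$. Since $\|aM_t\|\le\|aM_s\|$, we obtain
\[
\|aM_t\|\le\|aP_{t/2}\|+\Big(\frac2t\int_{t/2}^t\|a(M_s-P_s)P_r\|^2\,\dd s\Big)^{1/2}+2t^{-1/4}\,\Gamma^{1/2}.
\]
Now \eqref{eq:Lq2} follows from \eqref{eq:Lq1} and Minkowski's inequality.
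\end{proof}

\subsection{Dyadic entries}\label{sec:dyadic}
A \emph{chain} is a sequence of rings, at increasing times, in which consecutive edges intersect. Let $K_t$ be the maximal length of a chain in $(0,t]$. The entry $M_t(x,y)$ is a sum over space-time paths from $x$ to $y$, where a path receives a factor $1/2$ for each ring it meets. These rings form a chain, so $M_t(x,y)\in2^{-K_t}\Z$. The expected number of chains of length $j$ is at most $|E|(2\Delta)^{j-1}t^j/j!\le n(2e\Delta t/j)^j$. Therefore
\begin{equation}\label{eq:chain}
\P\big(K_t\ge15\Delta t+\log n+y\big)\le e^{-y},\qquad y\ge0 .
\end{equation}

Every non-zero entry of $M_t-\Pi$ has modulus at least $2^{-K_t}/n$. If $n$ is not a power of two, no entry vanishes. Let $X_t\eqdef-\log\|M_t-\Pi\|$. Without finite consensus we have $-\frac12\log n\le X_t\le K_t+\log n$, so that
\begin{equation}\label{eq:crude}
\E[X_t^2]^{1/2}\le C(t+\log n).
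\end{equation}
In particular $\gamma\le C$. Only the degree bound was used here.

\begin{remark}\label{rem:cycle}
No cycle of length at least $6$ admits finite consensus. An update of edge $i$ acts on the increments through the linear map that sends the $i$-th basis vector to the mean of its two neighbors and fixes the other basis vectors. On the third exterior power, in the basis of cyclically ordered triples, these maps have non-negative matrices. Consider the triples with one index in each of $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. Under any update, each such triple leads to another such triple with a positive coefficient. So every product has rank at least $3$, and it cannot vanish on the hyperplane of increments.
\end{remark}

\subsection{Words}
A \emph{word in $S\subset V$} is a finite, possibly empty, sequence $\omega=(e_1,\dots,e_j)$ of edges with both endpoints in $S$. Its matrix is $M[\omega]\eqdef(I-Q_{e_1})\cdots(I-Q_{e_j})$. The clocks \emph{spell} $\omega$ on $S$ during $(s,s+m]$ if the rings of the edges meeting $S$ in this interval are exactly $e_1,\dots,e_j$, in this order.

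If $b$ edges meet $S$, this event has probability $e^{-bm}m^j/j!$. This depends on $\omega$ only through its length. It is at least $e^{-C'm}$ when $|S|\le C$, $m\ge1$ and $j\le Cm$. On this event,
\begin{equation}\label{eq:spell}
M_{s,s+m}=O\,M[\omega],
\end{equation}
where $O$ is the product of the remaining updates. The matrix $O$ fixes all vectors supported in $S$.

\begin{lemma}[Steering]\label{lem:steer}
Let $S$ induce a connected subgraph containing the edges $f$ and $f'$. For every $A\in\cA$ and every vector $w$, there is a word $\omega$ in $S$, of length at most $|S|+1$, with
\[
\|AM[\omega]w\|\ge4^{-|S|-1}\,\|Av_f\|\,|\scal{v_{f'},w}| .
\]
\end{lemma}
\begin{proof}
Choose edges $f=f_1,\dots,f_j=f'$ in $S$, with $j\le|S|+1$, such that consecutive ones share exactly one vertex. Then $Q_{f_1}\cdots Q_{f_j}=\pm2^{1-j}v_fv_{f'}\tp$. Writing $Q_e=I-(I-Q_e)$, the same product is a signed sum of $2^j$ matrices $M[\omega]$.
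\end{proof}

For a path $x_1x_2x_3x_4$ in $G$, set $u_0\eqdef\frac12(\car_{x_1}+\car_{x_2}-\car_{x_3}-\car_{x_4})$. Let $\Pi_0$ be the matrix that averages over these four vertices and is the identity elsewhere.

\begin{lemma}\label{lem:words}
For every integer $m\ge1$ there are $2^m$ words in the edges of the path, of a common length at most $Cm$, whose matrices are $\Pi_0+\theta u_0u_0\tp$, with the values of $\theta$ pairwise at distance at least $e^{-Cm}$.
\end{lemma}
\begin{proof}
Label the edges $1,2,3$ along the path. The word $13$ has matrix $\Pi_0+u_0u_0\tp$. So for every word $\omega$ in these letters, $13\,\omega\,13$ has matrix $\Pi_0+\theta u_0u_0\tp$ with $\theta=u_0\tp M[\omega]u_0$.

We describe the row vector $u_0\tp M[\omega]$ by its three successive decrements along the path. After $\omega=2$ they are $(\frac12,0,\frac12)$. If they are $(a,0,b)$, then $\theta=(a+b)/2$, and appending $12$ or $32$ maps $(a,b)$ to
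\[
(a/4,\ b+a/4)\qquad\text{or}\qquad(a+b/4,\ b/4),
\]
respectively. These two maps are injective, and they send the open positive quadrant to disjoint subsets of itself. Hence the words in $2\{12,32\}^{2m}$ give $4^m$ distinct pairs $(a,b)$.

A pair is determined by $a+b$ and $a/2+b$, so one of these two quantities takes at least $2^m$ values. The first is $2\theta$. The second is $2\theta$ after a further $12$ is appended. All these values lie in $2^{-4m-5}\Z$.
\end{proof}

\section{Regeneration of the slow modes}\label{sec:regen}
Assume \eqref{eq:H}, and introduce the scales
\[
D\eqdef\big\lceil T^{3/4}\vee2\diam(G)\big\rceil,\qquad\sigma\eqdef T^{8/5},\qquad\tau\eqdef T\lceil T^{9/10}\rceil .
\]
By \eqref{eq:diam}, $D\le CT^{3/4}$. The goal of this section is the following estimate.

\begin{proposition}[Regeneration]\label{pr:regen}
There is a vector $u$ with $\|u\|\le1$ such that, for every $A\in\cA$,
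\[
\P\big(\|AM_\tau u\|\ge e^{-\lambda\tau-CT^{3/4}}\|AM_\sigma\|\big)\ge9/10 .
\]
\end{proposition}

We construct $u$ in Section \ref{sec:hub}. It is supported in a bounded set, the \emph{hub}, which is well coupled to the slow modes. Section \ref{sec:dial} defines dials at the hub. Section \ref{sec:reach} shows that gradients reach the hub from anywhere, and Section \ref{sec:regen-end} combines these facts.

\subsection{The hub}\label{sec:hub}
\begin{lemma}\label{lem:hub}
There are a connected set $S$ with $|S|\le C$, a path on four vertices in $S$ with associated vector $u_0$, and a word $\omega_*$ in $S$ of length at most $C$, such that $u\eqdef M[\omega_*]u_0$ satisfies
\[
\P\big(u\tp M_ru\ge e^{-\lambda\tau-T^{3/4}}\big)\ge0.99\qquad\text{for all }r\in[\tau-\sigma,\tau].
\]
\end{lemma}
\begin{proof}
Define $\mu$ by $g(\tau)=\lambda e^{-\mu\tau}$. By \eqref{eq:g}, $0\le\mu-\lambda\le\tau^{-1}\log|E|$. Hence
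\begin{equation}\label{eq:mu}
(\mu-\lambda)T\le(\mu-\lambda)\sigma\le1/2 .
\end{equation}
Call a vector $w$ \emph{$K$-tame} if $g_w(T)\le K\lambda$ and $g_w(\tau)\le Kg(\tau)$. Every $v_e$ is $1$-tame. The function $e^{\mu s}g_w(s)$ is convex, so a $K$-tame vector satisfies
\begin{equation}\label{eq:tame}
g_w(s)\le5K\lambda e^{-\mu s},\qquad s\in[T,\tau].
\end{equation}
Let $h\ge1$ be a large constant, to be fixed at the end. In this proof, constants do not depend on $h$ unless we say so, and $T$ is large given $h$.

\smallskip\noindent\emph{Step 1: choice of $u$.}
Let $e_*$ be an edge attaining $g(\tau)$. Since $n>2\Delta$, some vertex is at distance $2$ from $e_*$. So $e_*$ lies on a path with four vertices. Apply Lemma \ref{lem:steer} on this path, with $A=v_{e_*}\tp P_\tau$, $f=e_*$, $w=u_0$, and $f'$ the middle edge. It gives $u_1=M[\omega_1]u_0$ with
\[
|\scal{v_{e_*},P_\tau u_1}|\ge c\,g(\tau).
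\]
The vector $u_1$ is a combination of three vectors $v_e$ with bounded coefficients, so $g_{u_1}\le Cg$.

Consider the random vector $w\eqdef M_hu_1$. Its transpose has the law of $u_1\tp M_h$. By \eqref{eq:second} with $B=P_{s/2}$, and by \eqref{eq:energy},
\begin{equation}\label{eq:Egw}
\E[g_w(s)]\le g_{u_1}(s)+\|u_1\|^2g(s)\le Cg(s),\qquad s\ge0 .
\end{equation}
On the other hand, the Cauchy--Schwarz inequality and \eqref{eq:tame} give
\[
c\,g(\tau)\le\big|\E\scal{v_{e_*},P_{\tau-h}w}\big|\le g(\tau-2h)^{1/2}\,\E\big[g_w(\tau)^{1/2}\big]\le Cg(\tau)^{1/2}\,\E\big[g_w(\tau)^{1/2}\big].
\]
By \eqref{eq:Egw} and the Paley--Zygmund inequality, there is $c_0>0$ with $\P(g_w(\tau)\ge c_0g(\tau))\ge c_0$.

For a suitable $C_0$, each of the following three properties fails with probability at most $c_0/4$, by Markov's inequality.
\begin{itemize}
\item The vector $w$ is $C_0$-tame. This uses \eqref{eq:Egw}.
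\item We have $\|w\|\le C_0h^{-1/4}$. This uses \eqref{eq:Lq2} and $g_{u_1}(h)\le C/h$.
\item We have $w=M[\omega]u_1$ for a word $\omega$ of length at most $C_0e^{\Delta h}$, whose edges form a connected graph together with the path.
\end{itemize}
For the last property, explore backward in time from the path, and keep a ring only if it meets the vertices explored so far. Each kept ring adds at most one vertex, and such rings arrive at rate at most $\Delta$ per explored vertex. So their expected number is at most $4e^{\Delta h}$. The other rings do not affect $w$.

Some realization of $w$ therefore has these three properties and satisfies $g_w(\tau)\ge c_0g(\tau)$. We call it $u$, and we let $S$ be the explored set and $\omega_*\eqdef\omega\,\omega_1$.

\smallskip\noindent\emph{Step 2: the mean.}
For $r\in[\tau-\sigma,\tau]$, \eqref{eq:mu} gives
\begin{equation}\label{eq:hubmean}
\E[u\tp M_ru]=g_u(r)\ge e^{\lambda(\tau-r)}g_u(\tau)\ge c\,\lambda e^{-\mu r}.
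\end{equation}
Also $g_u(r)\ge c_0g(\tau)\ge2e^{-\lambda\tau-T^{3/4}}$, by \eqref{eq:g}.

\smallskip\noindent\emph{Step 3: the variance.}
Iterating \eqref{eq:second}, we get
\[
\Var(u\tp M_ru)=\sum_{k\ge1}\ \sum_{e_1,\dots,e_k}\ \int_{s_0+\dots+s_k=r}\ \prod_{i=0}^k\scal{w_i,P_{s_i}w_{i+1}}^2\,\dd s,
\]
where $s_i\ge0$, $w_0=w_{k+1}=u$, and $w_i=v_{e_i}$ otherwise. The expansion converges because its remainder after $k$ steps is at most $(|E|r)^k/k!$.

Split the integral according to the index $j$ of the largest $s_j$. All other $s_i$ are at most $\tau/2$. If $s_j<T$, then $k+1>r/T\ge T^{1/2}$. So by \eqref{eq:tame}, the $j$-th factor is at most
\[
g_{w_j}(s_j)\,g_{w_{j+1}}(s_j)\le C\big(\lambda^2+\car_{\{k+1>T^{1/2}\}}\big)\,e^{-2\mu r}\prod_{i\ne j}e^{2\mu s_i}.
\]
Now sum over the edges and integrate the variables $s_i$, $i\ne j$, moving outward from $j$ on both sides. Each of the $k$ remaining factors contributes at most
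\[
\mathcal I(w)\eqdef\int_0^{\tau/2}e^{2\mu s}\scal{w,HP_{2s}w}\,\dd s,
\]
with $w=u$ for $i\in\{0,k\}$, and with $w$ some $v_e$ otherwise. By \eqref{eq:g}, \eqref{eq:ibp} and \eqref{eq:tame},
\[
\mathcal I(v_e)\le\tfrac12+C\lambda\log T+C\lambda^2\tau\le\tfrac23,\qquad\mathcal I(u)\le C\|u\|^2+C\lambda^2\tau\le Ch^{-1/2}.
\]
For $h$ large the last bound is at most $2/3$. At least one of the indices $0$ and $k$ differs from $j$. Therefore
\begin{align*}
\Var(u\tp M_ru)&\le Ch^{-1/2}e^{-2\mu r}\sum_{k\ge1}(k+1)(2/3)^k\big(\lambda^2+\car_{\{k+1>T^{1/2}\}}\big)\\
&\le Ch^{-1/2}\lambda^2e^{-2\mu r}.
\end{align*}
By \eqref{eq:hubmean} and Chebyshev's inequality, we can fix $h=h(\Delta)$ so that $u\tp M_ru\ge g_u(r)/2$ with probability at least $0.99$.
\end{proof}

We keep $S$, $\omega_*$ and $u$ fixed from now on. The vector $u$ is non-zero, has zero sum and norm at most $1$, is supported in $S$, and has entries in $2^{-C}\Z$. So there is an edge $f_*$ in $S$ with
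\begin{equation}\label{eq:fstar}
|\scal{v_{f_*},u}|\ge c .
\end{equation}

\subsection{Dials}\label{sec:dial}
Take the $2^m$ words of Lemma \ref{lem:words}. Precede each by $\omega_*$, and follow it by the reversal of $\omega_*$. The resulting words in $S$ have a common length at most $Cm$, and their matrices are
\[
M[\omega_*]\,\Pi_0\,M[\omega_*]\tp+\theta\,uu\tp .
\]
We say that an \emph{$m$-dial} occurs in $(s,s+m]$ if the clocks spell one of these words on $S$ during this interval. This has probability $p_m\ge e^{-Cm}$.

\begin{lemma}\label{lem:dial}
Condition on the occurrence of an $m$-dial in $(s,s+m]$, and on all rings other than those of the dial. Let $A$ and $B$ be matrices determined by those other rings. Then, with conditional probability at least $1-2^{-m}$,
\[
\|AM_{s,s+m}B\|\ge e^{-Cm}\,\|Au\|\,\|u\tp B\| .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:spell}, $AM_{s,s+m}B=W+\theta\,(Au)(u\tp B)$. Here $W$ is fixed by the conditioning, and $\theta$ is uniform on $2^m$ values which are $e^{-Cm}$-separated. By the triangle inequality, at most one value gives a norm smaller than $\frac12e^{-Cm}\|Au\|\|u\tp B\|$.
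\end{proof}

\subsection{Reaching the hub}\label{sec:reach}
\begin{lemma}\label{lem:reach}
There is $C_1$ such that, for every $A\in\cA$,
\[
\P\big(\|AM_tu\|\ge e^{-C_1D}\|A\|\ \text{ for some integer }t\le D+3\big)\ge c/D .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:energy}, some edge $e_0$ satisfies $\|Av_{e_0}\|\ge(\lambda/|E|)^{1/2}\|A\|\ge e^{-D}\|A\|$. Fix $x\in e_0$ and $z\in S$.

\smallskip\noindent\emph{Step 1: a signal from $x$ to $z$.}
We claim that there is an edge $e\ni x$ such that
\begin{equation}\label{eq:signal}
\P\big(|v_e\tp M_tv_f|\ge e^{-CD}\ \text{ for some }t\le D\text{ and some edge }f\ni z\big)\ge c/D .
\end{equation}
If $x$ and $z$ are equal or adjacent, take an edge $e=f$ containing them, and $t=0$. Assume they are not.

With probability at least $1/2$, the edges of a geodesic from $x$ to $z$ ring in order before time $D$, and then $M_{0,D}(x,z)>0$. The function $s\mapsto M_{s,D}(x,z)$ vanishes at $s=D$. It changes only at rings $(s,e)$ with $e\ni x$ and $(v_e\tp M_{s,D})(z)\ne0$. So the expected number of such rings is at least $1/2$. By the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP17},
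\[
\sum_{e\ni x}\int_0^D\P\big((v_e\tp M_r)(z)\ne0\big)\,\dd r\ge\frac12 .
\]
Choose $e$ and $r$ for which this probability is at least $1/(2\Delta D)$.

The function $t\mapsto(v_e\tp M_t)(z)$ starts at zero. It can change only when an edge $f\ni z$ with $v_e\tp M_{t-}v_f\ne0$ rings. Finally, a non-zero value of $v_e\tp M_tv_f$ with $t\le D$ has modulus at least $2^{-K_D-1}$. By \eqref{eq:chain}, $K_D\le CD$ except with probability $e^{-D}$. This proves \eqref{eq:signal}.

\smallskip\noindent\emph{Step 2: emitting the signal.}
Apply Lemma \ref{lem:steer} to the set formed by $x$ and its neighbors, with the edges $e_0$ and $e$, and with $w=v_e$. By \eqref{eq:spell}, the event $\|AM_1v_e\|\ge c\|Av_{e_0}\|$ has probability at least $c$. Independently, the event in \eqref{eq:signal}, shifted to $(2,D+2]$, has probability at least $c/D$.

Suppose both events occur, with time $t$ and edge $f$. Condition on everything except the rings in $(1,2]$ of the edges meeting $e$. The clocks spell the empty word on $e$ during $(1,2]$ with probability at least $c$, and the same holds for the one-letter word $(e)$. The two corresponding values of $AM_{2+t}v_f$ differ by
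\[
(AM_1v_e)\,(v_e\tp M_{2,2+t}v_f).
\]
So at least one of them has norm at least $e^{-CD}\|A\|$. Hence, with probability at least $c/D$, there are $t\le D+2$ and $f\ni z$ with $\|AM_tv_f\|\ge e^{-CD}\|A\|$.

\smallskip\noindent\emph{Step 3: receiving the signal.}
Let $\nu$ be the first such time, and let $f$ be a corresponding edge. Apply Lemma \ref{lem:steer} to $AM_\nu$ on the set $S\cup f$, with the edges $f$ and $f_*$, and with $w=u$. By the strong Markov property, the resulting word is spelled during $(\nu,\lceil\nu\rceil+1]$ with conditional probability at least $c$. We conclude by \eqref{eq:spell} and \eqref{eq:fstar}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{pr:regen}}\label{sec:regen-end}
\begin{proof}[Proof of Proposition \ref{pr:regen}]
Divide $[0,\sigma]$ into blocks of length $D+10$, discarding the remainder. In a block starting at time $s$, look for the first integer $t\in[s,s+D+3]$ with $\|AM_tu\|\ge e^{-C_1D}\|AM_s\|$. Call the block successful if this $t$ exists and a $7$-dial occurs in $(t,t+7]$.

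By Lemma \ref{lem:reach}, each block is successful with probability at least $c/D$, given the past. So some block is successful except with probability
\[
\exp(-c\sigma/D^2)\le\exp(-cT^{1/10})\le0.01 .
\]

Condition on the event that the first success occurs with a given time $t$. This is the intersection of an event in $\cF_t$ with the occurrence of a dial in $(t,t+7]$. On it, $\|AM_tu\|\ge e^{-C_1D}\|AM_\sigma\|$. Let $B\eqdef M_{t+7,\tau}u$. By Lemma \ref{lem:hub}, $u\tp B\ge e^{-\lambda\tau-T^{3/4}}$ with conditional probability at least $0.99$. By Lemma \ref{lem:dial},
\[
\|AM_\tau u\|=\|AM_tM_{t,t+7}B\|\ge c\,\|AM_tu\|\,|u\tp B|
\]
with conditional probability at least $1-2^{-7}$. The three error probabilities sum to less than $1/10$.
\end{proof}

\section{Proof of Theorem \ref{th:mult}}\label{sec:mult}
Since $\lambda\tau+CT^{3/4}\le T$ and $\|AM_\sigma\|\ge\|AM_\tau\|$, Proposition \ref{pr:regen} implies
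\begin{equation}\label{eq:onesided}
\P\big(\|AM_\tau u\|\ge e^{-T}\|AM_\tau\|\big)\ge9/10,\qquad A\in\cA .
\end{equation}
We apply this forward in time from $A$, and backward in time from $B$. Because $9/10>1/2$, both estimates will hold at some common dial.

\begin{proof}[Proof of Theorem \ref{th:mult}]
Let $m\eqdef\lfloor c_1\log\ell\rfloor$, with $c_1$ so small that $p_m\ge\ell^{-1/4}$. Since $\ell\ge T^5$, the interval $(0,\ell]$ contains $\lceil\ell^{1/2}\rceil$ disjoint slots. Each consists of three consecutive parts, of lengths $\tau$, $m$ and $\tau$. Mark a slot if an $m$-dial occurs in its middle part. By Chebyshev's inequality, at least $m$ slots are marked except with probability $C\ell^{-1/4}$.

Condition on the marks. The slots remain independent, and the clocks in their outer parts are unaffected. Let $(s_i,s_i+m]$, $i=1,\dots,m$, be the middle parts of the first $m$ marked slots. Set
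\[
A_i\eqdef AM_{s_i},\qquad B_i\eqdef M_{s_i+m,\ell}B .
\]
By \eqref{eq:onesided}, the event $\|A_iu\|\ge e^{-T}\|A_i\|$ has probability at least $9/10$, given all rings before its slot. By time reversal, the event $\|u\tp B_i\|\ge e^{-T}\|B_i\|$ has probability at least $9/10$, given all rings after its slot. Apply Azuma's inequality once forward and once backward. Except with probability $2e^{-cm}$, each of the two events holds for more than half of the indices. So both hold for some $i$.

By Lemma \ref{lem:dial}, except with probability $m2^{-m}$, every index satisfies $\|AM_\ell B\|\ge e^{-Cm}\|A_iu\|\|u\tp B_i\|$. For the index just found, we obtain
\[
\|AM_\ell B\|\ge e^{-Cm-2T}\|A_i\|\,\|B_i\|\ge e^{-\ell}\|AM_\ell\|\,\|M_\ell B\| .
\]
The total error probability is at most $C\ell^{-c}$.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:rate}}\label{sec:main}

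\subsection{Times up to $e^{c/\eps}$}
Write $P\eqdef P_T$. For a non-zero row vector $b$, let
\[
R(b)\eqdef\|bP\|^2/\|b\|^2 .
\]
By the Cauchy--Schwarz inequality, $R(bP)\ge R(b)$. Moreover, with absolute constants and for $\|z\|\le\|b\|/2$,
\begin{equation}\label{eq:taylor}
\|\nabla R(b)\|\le\frac C{\|b\|},\qquad|R(b+z)-R(b)-\scal{\nabla R(b),z}|\le C\,\frac{\|z\|^2}{\|b\|^2}.
\end{equation}
Call a non-zero row vector $a\in\cA$ \emph{$\delta$-smooth} if
\[
\|aP\|\ge\|a\|/16\qquad\text{and}\qquad R(aP)\ge e^{-2}-\delta .
\]
An eigenvector of $H$ with eigenvalue $\lambda$ is $0$-smooth. Set
\[
q\eqdef\lfloor1/\eps\rfloor,\qquad J_0\eqdef\tau/T=\lceil T^{9/10}\rceil,\qquad J\eqdef qJ_0 .
\]

\begin{lemma}\label{lem:persist}
Let $a$ be $\eps$-smooth, and put $a_j\eqdef aM_{jT}$ and $b_j\eqdef a_jP$. With probability at least $1-e^{-q/2}$, some $a_j$ with $1\le j\le J$ is $\eps$-smooth, and
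\[
\|b_{j+1}\|\ge e^{-1-C\eps}\|b_j\|\qquad\text{for all }j<J .
\]
\end{lemma}
\begin{proof}
We first show that all the $a_j$ are $2\eps$-smooth. Proposition \ref{pr:regen} will then bring the parameter back to $\eps$.

\smallskip\noindent\emph{Step 1: persistence.}
Let
\[
z_{j+1}\eqdef b_{j+1}-b_jP=a_j(M_{jT,(j+1)T}-P)P,
\]
which has mean zero given $\cF_{jT}$. Set $\kappa\eqdef eqT^{-1/2}$ and $\kappa'\eqdef3eqT^{-1/4}$. By Lemma \ref{lem:Lq} and Markov's inequality, the event
\[
\cG_{j+1}\eqdef\big\{\|z_{j+1}\|\le\kappa\|a_j\|,\ \ \|a_{j+1}\|\le\|a_jP_{T/2}\|+\kappa'\|a_j\|\big\}
\]
has conditional probability at least $1-2e^{-q}$.

Suppose that $a_j$ is $2\eps$-smooth and that $\cG_{j+1}$ holds. Let $\rho\eqdef\|b_j\|/\|a_j\|\ge1/16$. Then $\|b_jP\|\ge\|b_j\|/3$ and $\|a_jP_{T/2}\|\le\sqrt\rho\,\|a_j\|$. Hence
\begin{equation}\label{eq:step1}
\frac{\|b_{j+1}\|}{\|a_{j+1}\|}\ge\frac{\rho/3-\kappa}{\sqrt\rho+\kappa'}\ge\frac1{16},\qquad\bigg|\frac{\|b_{j+1}\|}{\|b_j\|}-\sqrt{R(b_j)}\bigg|\le16\kappa .
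\end{equation}
By \eqref{eq:taylor} at the point $b_jP$,
\begin{equation}\label{eq:step2}
R(b_{j+1})\ge R(b_j)+Y_{j+1}-C\kappa^2,\qquad Y_{j+1}\eqdef\scal{\nabla R(b_jP),z_{j+1}} .
\end{equation}

When $a_j$ is $2\eps$-smooth, $Y_{j+1}$ is conditionally centered. It is always bounded by $C$, and it is bounded by $C\kappa$ on $\cG_{j+1}$. Let $\tilde Y_{j+1}$ equal $Y_{j+1}$ if $a_j$ is $2\eps$-smooth and $\cG_{j+1}$ holds, and zero otherwise. Then $|\tilde Y_{j+1}|\le C\kappa$ and $|\E[\tilde Y_{j+1}\mid\cF_{jT}]|\le Ce^{-q}$.

Our choice of parameters gives
\[
J\kappa^2\le CT^{-7/100},\qquad\eps^2/(J\kappa^2)\ge cT^{5/100}.
\]
By the maximal form of Azuma's inequality, the sums $\sum_{i\le j}\tilde Y_i$ with $j\le J$ all exceed $-\eps/2$, except with probability $e^{-q}$. Suppose this is so, and that all of $\cG_1,\dots,\cG_J$ hold. By induction, \eqref{eq:step1} and \eqref{eq:step2} show that $a_0,\dots,a_J$ are $2\eps$-smooth. The claimed bound on $\|b_{j+1}\|$ then follows from \eqref{eq:step1}.

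\smallskip\noindent\emph{Step 2: return.}
Apply Proposition \ref{pr:regen} to $a_i$ for each of the $q$ indices $i\in\{0,J_0,\dots,(q-1)J_0\}$, and let $j_0\eqdef\lceil\sigma/T\rceil\le T^{3/4}$. Except with probability $10^{-q}$, one of these indices satisfies
\[
\|a_{i+J_0}\|\ge e^{-J_0-CT^{3/4}}\|a_{i+j_0}\| .
\]
On the event of Step 1 we have $\|a_j\|/16\le\|b_j\|\le\|a_j\|$ for all $j\le J$. So some $j\in[i+j_0,i+J_0)$ satisfies
\[
\|b_{j+1}\|/\|b_j\|\ge\exp\big(-1-CT^{3/4}/J_0\big)\ge e^{-1}-CT^{-3/20}.
\]
By \eqref{eq:step1}, $R(b_j)\ge e^{-2}-\eps$. Thus $a_j$ is $\eps$-smooth.

The total error probability is at most $(2J+2)e^{-q}\le e^{-q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $a$ be a unit eigenvector of $H$ with eigenvalue $\lambda$. Apply Lemma \ref{lem:persist} repeatedly, restarting each time at the next index at which $a_j$ is $\eps$-smooth. These indices are stopping times, and each restart advances the index by at least one. So, with probability at least $1-e^{-q/4}$,
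\[
\|b_j\|\ge e^{-1-(1+C\eps)j}\qquad\text{for all }j\le e^{q/4}.
\]
It remains to note that $\|M_t-\Pi\|\ge\|aM_t\|\ge\|b_{\lceil t/T\rceil}\|$.
\end{proof}

\subsection{All times}
\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Recall that $X_t=-\log\|M_t-\Pi\|$, and let $\alpha(t)\eqdef\E[X_t]$. For $t\ge T^{10}$, put $\ell\eqdef\sqrt t$ and $L\eqdef(t+\ell)/2$. Then
\[
M_t-\Pi=A\,M_{L-\ell,L}\,B,\qquad A\eqdef M_{L-\ell}-\Pi,\quad B\eqdef M_{L,t}-\Pi,
\]
and the three factors are independent. Both $AM_{L-\ell,L}$ and $M_{L-\ell,L}B$ have the law of $M_L-\Pi$. By Theorem \ref{th:mult}, outside an event of probability $C\ell^{-c}$, the variable $X_t$ is at most $\ell$ plus the sum of two copies of $X_L$. On the exceptional event we use \eqref{eq:crude} and the Cauchy--Schwarz inequality. This gives $\alpha(t)\le2\alpha(L)+\ell+Ct\,\ell^{-c/2}$. Since $2L/t=1+t^{-1/2}$ and $|\alpha(L)|\le CL$, there is $c_2>0$ such that
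\begin{equation}\label{eq:doubling}
\frac{\alpha(t)}t\le\frac{\alpha(L)}L+Ct^{-c_2},\qquad t\ge T^{10}.
\end{equation}

Let $t_0\eqdef T^{10\vee(2/c_2)}$, so that $2t_0\le e^{c/\eps}$. For $t\le2t_0$, part (a) and \eqref{eq:crude} give
\begin{equation}\label{eq:alpha}
\alpha(t)\le(1+C\eps)\lambda t+C .
\end{equation}
For $t>2t_0$, iterate \eqref{eq:doubling} until the time falls in $[t_0,2t_0]$. This does happen, because $t/2\le L\le2t/3$. The errors are dominated by a geometric series with sum at most $Ct_0^{-c_2}\le C\lambda^2$. Hence \eqref{eq:alpha} holds for all $t\ge0$.

For the other direction, apply Lemma \ref{lem:ms} with $A=I-\Pi$ and $\delta=\eps$. It shows that
\[
Z\eqdef X_t-(1-\eps)\lambda t+\tfrac12\log(2n/\eps)
\]
satisfies $\E[e^{-2Z}]\le1$. So $\E[Z_-]\le1/2$, and $\E|Z|\le\E[Z]+1$. By \eqref{eq:diam}, $\log(1/\eps)\le C\log n$. Together with \eqref{eq:alpha}, this gives $\E|X_t-\lambda t|\le C(\eps\lambda t+\log n)$.
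\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
If a word has matrix $\Pi$, it is almost surely spelled on $V$ during some unit interval, and $M_t=\Pi$ from then on. Otherwise, divide the estimate of Theorem \ref{th:main}(b) by $t$ and use \eqref{eq:gamma}.

Suppose that $n$ is not a power of two. Clearly $\|\eta^x_t-\pi\|\le\|M_t-\Pi\|$. Conversely, for large $t$ apply Theorem \ref{th:mult} with $\ell=\sqrt t$, $A=\car_x\tp-\pi$ and $B=M_{\ell,t}-\Pi$. By Section \ref{sec:dyadic}, $\|AM_\ell\|\ge2^{-K_\ell}/n$. So with probability at least $1-Ct^{-c}$,
\[
\|\eta^x_t-\pi\|\ge e^{-C\sqrt t}\,\|M_t-\Pi\| .
\]
The Borel--Cantelli lemma gives the limit along every geometric sequence of times. Monotonicity in $t$ then gives the full limit.
\end{proof}

\section{An application to the binomial splitting process}\label{sec:bin}
Place $k$ indistinguishable particles on $V$. Whenever an edge rings, each particle on one of its endpoints chooses one of the two endpoints, uniformly and independently. This is the binomial splitting process of \cite{QS23}. Its equilibrium is the multinomial law with parameters $k$ and $\pi$. Let ${\rm d}_k(t)$ be its total variation distance to equilibrium at time $t$, maximized over initial laws. If we label the particles and condition on the clocks, the particles move independently, with transition matrix $M_t$. This is the mechanism behind the intertwining relation of \cite{QS23}.

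Let $t_2$ be the $L^2$-mixing time of the averaging process, namely the first time at which $\max_xn\,\E\|\eta^x_t-\pi\|^2\le1/4$. By \eqref{eq:AL}, $t_2\le\trel\log(4n)$.

\begin{theorem}[Cutoff]\label{th:bin}
Consider a sequence of graphs satisfying \eqref{eq:H}, with $\Delta$ fixed and $n\to\infty$, none of which admits finite consensus. For every $k=k_n\to\infty$ and every $\delta\in(0,1)$,
\[
{\rm d}_k\Big((1-\delta)\frac{\trel}2\log k\Big)\longrightarrow1,\qquad{\rm d}_k\Big(t_2+(1+\delta)\frac{\trel}2\log k\Big)\longrightarrow0 .
\]
In particular, cutoff occurs at time $\frac12\trel\log k$ whenever $t_2=o(\trel\log k)$, and hence whenever $\log k\gg\log n$. The assumption on finite consensus may be dropped if $\trel\log k\le e^{c/\eps}$.
\end{theorem}

If $G$ admits finite consensus, then ${\rm d}_k(t)\le\P(M_t\ne\Pi)$ for every $k$. The mixing time is then bounded in $k$, and the first limit fails when $k_n$ grows fast enough. So the assumption is exactly what is needed to cover all $k$.

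On $\T^d_N$ one has $\trel\asymp N^2$ and $t_2=O(N^2)$; see \cite{QS23} or \cite[Corollary 2.3]{Sau23}. With Remark \ref{rem:cycle}, we obtain the following.

\begin{corollary}
Fix $d\ge1$ and let $N\to\infty$. If $d\ge2$, assume that $N$ is not a power of two. Then, for every $k=k_N\to\infty$, the binomial splitting process on $\T^d_N$ has cutoff at time $\frac12\trel\log k$.
\end{corollary}

This removes the restriction $\log k=o(N^d\log N)$ of \cite[Proposition 7.1]{Sau23}, although in that range the window given there is sharper than ours. For $d\ge2$ and $N$ a large power of two, we do not know whether $\T^d_N$ admits finite consensus. In that case Theorem \ref{th:bin} gives cutoff for $\log k\le\exp(N^c)$.

\begin{proof}[Proof of Theorem \ref{th:bin}]
\emph{Upper bound.}
Start labeled particles at $x_1,\dots,x_k$, and condition on the clocks. The squared Hellinger distance is subadditive over product measures. It bounds the squared total variation distance from above, and it is at most the $\chi^2$-distance. So the conditional law is within total variation distance $(\sum_in\|\eta^{x_i}_t-\pi\|^2)^{1/2}$ of $\pi^{\otimes k}$. Averaging over the clocks gives
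\[
{\rm d}_k(t)^2\le k\max_xn\,\E\|\eta^x_t-\pi\|^2 .
\]
Apply Lemma \ref{lem:ms} from time $t_2$ onward, with parameter $\delta/4$. At $t=t_2+(1+\delta)\frac T2\log k$, the right-hand side is at most $2\delta^{-1}k^{-\delta/2}$, which tends to zero.

\smallskip\noindent\emph{Lower bound.}
Let $t\eqdef(1-\delta)\frac T2\log k$, so that $e^{-\lambda t}=k^{-1/2+\delta/2}$. We start the particles independently with a law $\xi$ chosen below. Given the clocks, they are i.i.d.\ with law $\eta^\xi_t$ at time $t$. By passing to subsequences, it suffices to treat two cases.

\smallskip\noindent\emph{Case 1: $\log k>T^{1/3}$.}
Here $\log n=o(\log k)$. Part (b) of Theorem \ref{th:main}, or part (a) if $T\log k\le e^{c/\eps}$, shows that $\|M_t-\Pi\|\ge k^{-1/2+\delta/3}$ with probability $1-o(1)$.

Let $U$ be a row vector of i.i.d.\ uniform variables on $[0,1]$, independent of the clocks. Then $\xi\eqdef\pi+U(I-\Pi)/(2n)$ is a probability mass function, and $\eta^\xi_t-\pi=U(M_t-\Pi)/(2n)$. Some entry of $M_t-\Pi$ has modulus at least $\|M_t-\Pi\|/n$. Conditioning on all coordinates of $U$ except the corresponding one, we see that
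\[
\|\eta^\xi_t-\pi\|\ge\|M_t-\Pi\|/(2n^3)
\]
with probability at least $1-2/n$. By Fubini's theorem, the same is true for some deterministic $\xi$. For this $\xi$, we have $\|\eta^\xi_t-\pi\|\ge k^{-1/2+\delta/4}$ with probability $1-o(1)$.

The empirical measure of $k$ i.i.d.\ points is at mean squared distance at most $1/k$ from their common law. Consider the event that the empirical measure of the particles is within $\frac12k^{-1/2+\delta/4}$ of $\pi$. It has probability $o(1)$ at time $t$, and probability $1-o(1)$ at equilibrium.

\smallskip\noindent\emph{Case 2: $\log k\le T^{1/3}$.}
Let $H\varphi=\lambda\varphi$, normalized by $\max\varphi=\max|\varphi|=1$. Let $\xi$ be uniform on $W\eqdef\{\varphi\ge1/2\}$, and put $\psi\eqdef(\varphi-1/2)_+$. A shortest path from a maximum point of $\varphi$ to $V\setminus W$ has at most $|W|$ edges. Hence
\[
\frac1{8|W|}\le\scal{\psi,H\psi}\le\scal{\psi,H\varphi}\le\frac{\lambda|W|}2 .
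\]
So $\|\xi-\pi\|^2\le1/|W|\le2T^{-1/2}$.

The variable $e^{\lambda t}\eta^\xi_t\varphi$ has mean $\xi\varphi\ge1/2$. We bound its variance by \eqref{eq:second} with $B=\varphi$, using $\scal{v_e,\varphi}^2\le2$ and Lemma \ref{lem:ms} with parameter $1/\log k$:
\[
\Var\big(e^{\lambda t}\eta^\xi_t\varphi\big)\le2\int_0^te^{2\lambda s}\sum_e\E\big[((\xi-\pi)M_sv_e)^2\big]\,\dd s\le C\,T^{-1/2}\log k\longrightarrow0 .
\]
Thus $\eta^\xi_t\varphi\ge\frac14k^{-1/2+\delta/2}$ with probability $1-o(1)$.

Given the clocks, the average of $\varphi$ over the particles has mean $\eta^\xi_t\varphi$ and variance at most $1/k$. At equilibrium it has mean zero and variance at most $1/k$. The event that this average exceeds $\frac18k^{-1/2+\delta/2}$ therefore has probability $1-o(1)$ at time $t$, and probability $o(1)$ at equilibrium.
\end{proof}

\end{document}
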